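\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{qe}{Theorem A.2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\tv}[1]{[\![#1]\!]}
\newcommand{\cls}[1]{\langle #1\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\iso}{iso}

\title{\textbf{Imaginaries in arbitrary reduced products}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the imaginaries of every reduced product $\prod_i M_i/\mathcal F$, considered together with its Boolean truth values. Up to finite sets, they are the elements of reduced products of imaginary sorts of the factors, taken along an explicit sequence of filters extending $\mathcal F$. More generally, we prove weak elimination of imaginaries for Boolean products over any Boolean algebra with any family of distinguished ideals. We also show that the statement fails once a parity predicate is allowed.
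\end{abstract}

\setcounter{section}{-1}
\section{Notation}

Let $T$ be a first-order theory in a language $L$. It may be incomplete and many-sorted, and its sorts are non-empty. We assume, at no cost, that one sort $\mathbf 2$ consists of two distinct constants $0,1$. Letters such as $x$ and $a$ may stand for finite tuples.

Let $X$ be a non-empty Stone space and $(M_p)_{p\in X}$ a family of models of $T$. By a `Boolean product' we mean a subset $\M$ of $\prod_pM_p$, in each sort, that projects onto every $M_p$ and has the following two properties.
\begin{enumerate}
\item[(i)] For every $L$-formula $\phi$, atomic or not, and every $a$ from $\M$, the set $\tv{\phi(a)}=\{p:M_p\models\phi(a(p))\}$ is clopen.
\item[(ii)] If $a,b\in\M$ and $u\subseteq X$ is clopen, the function equal to $a$ on $u$ and to $b$ elsewhere lies in $\M$.
\end{enumerate}
Elements and tuples of $\M$ are called `sections'. The sections of sort $\mathbf 2$ form the Boolean algebra $B$ of clopen subsets of $X$. The structure on $\M$ consists of the Boolean operations, the maps $a\mapsto\tv{\phi(a)}$, and predicates for a given, possibly empty, family of `distinguished' ideals of $B$. The main example is a reduced product $\prod_{i\in I}M_i/\mathcal F$. There $B=\mathcal P(I)/\mathcal F$, and the $M_p$ are the ultraproducts along the ultrafilters extending $\mathcal F$. Boolean powers are another example.

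Boolean products form an elementary class (see \cite[\S2]{DH}): one recovers $M_p$ by identifying $a$ with $b$ when $p\in\tv{a=b}$. We therefore take $\M$ to be a monster model unless we say otherwise. An automorphism $\sigma$ of $\M$ induces a homeomorphism of $X$, and isomorphisms $M_p\to M_{\sigma p}$ given by $a(p)\mapsto(\sigma a)(\sigma p)$.

Cardinalities and sums are computed in $\omega\cup\{\infty\}$, and $|Y|_N$ means $\min(N,|Y|)$. For $Y\subseteq X$ we write $\cl Y$ for its closure, $\iso Y$ for the set of its isolated points, and $J_Y$ for the ideal $\{u\in B:u\cap Y=\varnothing\}$. Every ideal is $J_Z$ for a unique closed set $Z$. We call $Y$ `visible' if $J_Y$ is $\varnothing$-definable in $B$ with its distinguished ideals.

Finally, let $E$ be an $L$-formula defining an equivalence relation in every model of $T$, and let $Z$ be closed and visible. Then
$$E^Z(a,b)\iff Z\subseteq\tv{E(a,b)}$$
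is a $\varnothing$-definable equivalence relation on sections. We call its quotient a `pointwise sort over $Z$'.

\section{Introduction}

The Feferman--Vaught theorem \cite{FV} describes the definable sets of a product in terms of its factors and its Boolean algebra. The corresponding problem for quotients of definable sets has been solved only in special cases. Weak elimination of imaginaries for the atomless Boolean algebra goes back to Truss \cite{Tr}, and for algebras with finitely many atoms to Newelski and Wencel \cite{NW}. Wencel determined which pure Boolean algebras have it \cite{W1}, and later found sorts that suffice for all of them \cite{W2}. Stonestrom \cite{St} proved it for $(\mathbb N,\cdot)$, which is a weak power of Presburger arithmetic.

For general factors, the strongest results we know are those of Derakhshan and Hrushovski \cite{DH}. Using liaison groups and the Glimm--Effros dichotomy, they treat three cases: $B$ is atomic; $B$ is atomless; or $B$ is atomic with one distinguished ideal, whose quotient is atomless. This covers direct products, the Fr\'echet filter and the adeles. It leaves open the case of a general filter. Indeed, by a theorem of Ershov \cite{Er}, every non-trivial Boolean algebra is elementarily equivalent to some $\mathcal P(\omega)/\mathcal F$. It also leaves open the case of a general ideal, or of several ideals.

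We remove all of these restrictions. Our main result, Theorem \ref{main}, is that \emph{every Boolean product, with any family of distinguished ideals, weakly eliminates imaginaries to its pointwise sorts}. For a reduced product, the sorts are the reduced products of the quotients $M_i/E$ along the filters supplied by the Ershov--Tarski analysis of $\mathcal P(I)/\mathcal F$. Restricted products, weak direct products and filtered Boolean powers are covered as well. As in \cite{DH}, the truth values are part of the structure. They are definable from the ring operations in a product of fields, but they need not be definable in, say, a product of abelian groups.

The strategy is the one used in \cite{St} for $(\mathbb N,\cdot)$. There, definable sets are described by counting the primes at which a formula holds, and a canonical local invariant is extracted at each prime. What remains is a finite partition of the primes, which is made canonical by merging its pieces with the help of transpositions \cite[Lemma 4.6]{St}. Derakhshan and Hrushovski remark that their own cases can presumably be handled in such a hands-on way.

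Two things are missing in our setting. First, the local invariant in \cite{St} is a lexicographic minimum, and our factors carry no order. We use a Myhill--Nerode partition instead. Its classes have no preferred names, so we must prove that there is only one way to match them at different points. Second, the points that matter need not be isolated, so a section cannot be altered at just one of them. We get around this by extending each definable set, canonically, to certain discontinuous sections.

Section 2 introduces the points at which we count, states the quantifier elimination result, and constructs the extension. Section 3 is purely combinatorial and contains the matching argument. Section 4 begins with an example showing that ideals cannot be replaced by arbitrary predicates on $B$, and then gives the main theorem and its consequences. Quantifier elimination is proved in Appendix A. In Appendix B we check that the list of sorts for reduced products cannot in general be shortened.

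\section{Lemmas and constructions}

\subsection{Marked points}

\begin{lemma}\label{visible}
(a) For $Y\subseteq X$ and $u\in B$ we have $|u\cap Y|=|u\cap\cl Y|$. If $Y$ is visible, then each condition $|u\cap Y|\geqslant n$ is $\varnothing$-definable.

(b) If $Z,Z'$ are closed and visible, then $Z\cup Z'$, $Z\cap Z'$ and $Z\setminus Z'$ are visible.
\end{lemma}
\begin{proof}
We have $|u\cap Y|\geqslant n$ exactly when there are $n$ pairwise disjoint elements of $B\setminus J_Y$ below $u$. Since $J_Y=J_{\cl Y}$, this gives (a). For (b), the first two ideals are $J_Z\cap J_{Z'}$ and $J_Z+J_{Z'}$. The third consists of the $u$ such that every $v\leqslant u$ in $J_{Z'}$ lies in $J_Z$.
\end{proof}

Fix a finite list $Z_1,\dots,Z_k$ of visible closed sets. The `weight' $w(p)\in\{0,1,\infty\}^k$ of a point $p$ is defined by
$$w_i(p)=\begin{cases}0&\text{if }p\notin Z_i,\\ 1&\text{if }p\in\iso Z_i,\\ \infty&\text{otherwise.}\end{cases}$$
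The `support' of $p$ is $\{i:p\in Z_i\}$. Call a clopen neighbourhood $U$ of $p$ `small' if $|U\cap Z_i|=w_i(p)$ for all $i$. Every point has a small neighbourhood, and any clopen neighbourhood inside it is again small.

The set of points of a given weight need not be visible. For instance, the ideal generated by the atoms of $B$ is usually not definable. We therefore keep only some of the points. The `marked sets' of the list are the non-empty sets of the following two kinds.
\begin{enumerate}
\item For a weight $w$ with some coordinate equal to $1$, the set $Y_w=\{p:w(p)=w\}$.
\item For $I\subseteq\{1,\dots,k\}$, the set $Y_I$ of points of support $I$ that lie outside $\cl Y_w$ for every set $Y_w$ of the first kind with support $I$.
\end{enumerate}
We write $\Omega$ for the union of the marked sets, and call its points `marked'.

\begin{lemma}\label{marked}
The marked sets are pairwise disjoint, visible and invariant under automorphisms, and the weight is constant on each of them. Every unmarked point is a limit point of a marked set with the same support. For every $u\in B$ and every $i$,
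\begin{equation}\label{sum}
|u\cap Z_i|=\sum_{p\in u\cap\Omega}w_i(p).
\end{equation}
\end{lemma}
\begin{proof}
Disjointness and invariance are clear. No point of $Y_I$ has a coordinate of weight $1$, so its weight is $\infty$ on $I$ and $0$ elsewhere. An unmarked point of support $I$ lies in $\cl Y_w\setminus Y_w$ for some $Y_w$ of support $I$.

To see that $Y_w$ is visible, choose $j$ with $w_j=1$. Then $u$ meets $Y_w$ if and only if there is $v\leqslant u$ with $|v\cap Z_j|=1$ such that every $v'\leqslant v$ meeting $Z_j$ satisfies $|v'\cap Z_i|_2=\min(2,w_i)$ for all $i$. Indeed, these $v'$ are just the clopen neighbourhoods inside $v$ of the point of $v\cap Z_j$. The sets $Y_I$ are now visible by Lemma \ref{visible}(b).

If $u\cap Z_i$ is finite, its points are isolated in $Z_i$, hence marked, and \eqref{sum} holds. Otherwise, by compactness, $u$ contains a point $p$ with $w_i(p)=\infty$. Either $p$ is marked, or $u$ contains infinitely many marked points of $Z_i$. In both cases the sum is $\infty$.
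\end{proof}

\begin{definition}
A family $\ZZ$ of visible closed sets is `adequate' if
\begin{enumerate}
\item[(a)] it contains $X$ and the closed set of each distinguished ideal, and
\item[(b)] every finite subset of $\ZZ$ is contained in a finite list from $\ZZ$ whose marked sets have their closures in $\ZZ$.
\end{enumerate}
\end{definition}

By Lemma \ref{marked}, the family of all visible closed sets is adequate. From now on, fix an adequate family $\ZZ$.

\subsection{Quantifier elimination}

Call $L$-formulas $\phi_1,\dots,\phi_m$ a `partition' if, in every model of $T$, each tuple satisfies exactly one of them. We use the Feferman--Vaught theorem in the following form; see \cite{FV} and \cite[\S2]{DH}.

\begin{fact}\label{FV}
Every formula $\alpha(x)$ is equivalent in $\M$ to $\beta(\tv{\phi_1(x)},\dots,\tv{\phi_m(x)})$ for some partition $\phi_1,\dots,\phi_m$ and some formula $\beta$ of the Boolean algebra with its distinguished ideals.
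\end{fact}

Eliminating the quantifiers in $\beta$ gives the next statement, whose proof is in Appendix A.

\begin{qe}
For every formula $\alpha(x)$ there are a partition $\phi_1,\dots,\phi_m$, sets $Z_1,\dots,Z_k\in\ZZ$ and an integer $N\geqslant2$ such that the truth of $\alpha(b)$ depends only on the numbers $|\tv{\phi_r(b)}\cap Z_i|_N$.
\end{qe}

\subsection{Finite perturbations}\label{pert}

Fix a formula $\alpha(x;y)$, and take $\phi_r(x;y)$, $Z_i$ and $N$ as in Theorem A.2. Enlarge the list of the $Z_i$ so that the closures of its marked sets lie in $\ZZ$. These data do not depend on the value of $y$.

For $p\in\Omega$, let $F_p$ be the set of $x$-tuples of $M_p$. We treat the sets $F_p$ as pairwise disjoint. Let $\K$ be the set of $f\in\prod_{p\in\Omega}F_p$ that agree with some section at all but finitely many points of $\Omega$. We identify a section with its restriction to the dense set $\Omega$. Automorphisms of $\M$ act on $\K$.

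Given a parameter $a$, a subset $S\subseteq\Omega$ and $f\in\K$, define an array $\mu_a^S(f)$ by
$$\mu_a^S(f)_{r,i}=\min\Bigl(N,\ \sum_{p\in S,\ M_p\models\phi_r(f(p);a(p))}w_i(p)\Bigr),$$
and put $\mu_a=\mu_a^\Omega$. If $b$ is a section, then $\mu_a(b)_{r,i}=|\tv{\phi_r(b;a)}\cap Z_i|_N$ by \eqref{sum}. So $\mu_a(b)$ determines whether $\alpha(b;a)$ holds.

\begin{lemma}\label{approx}
For any $f\in\K$ and any parameters $a,a'$, there is a section $b$ with $\mu_a(b)=\mu_a(f)$ and $\mu_{a'}(b)=\mu_{a'}(f)$.
\end{lemma}
\begin{proof}
Suppose $f$ agrees with the section $b_0$ outside a finite set $S\subseteq\Omega$. The sums are truncated at $N$, so after enlarging $S$ we may assume that $\mu_a^S(f)=\mu_a(f)$ and $\mu^S_{a'}(f)=\mu_{a'}(f)$. For each $p\in S$ choose a section $b_p$ with $b_p(p)=f(p)$. Choose pairwise disjoint small neighbourhoods $U_p$ on which the formulas $\phi_r(b_p;a)$ and $\phi_r(b_p;a')$ have constant truth values. Let $U$ be their union, and let $b$ be the section equal to $b_p$ on each $U_p$ and to $b_0$ outside $U$.

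The set $U_p$ contributes $w_i(p)$ to $|\tv{\phi_r(b;a)}\cap Z_i|$ if $\phi_r(f(p);a(p))$ holds, and contributes nothing otherwise. By \eqref{sum}, the contribution of $X\setminus U$ is the sum of $w_i(q)$ over those $q\in\Omega\setminus U$ at which $\phi_r(f(q);a(q))$ holds. Hence $\mu_a(b)=\mu_a^{S'}(f)$, where $S'=S\cup(\Omega\setminus U)$. Since $S\subseteq S'\subseteq\Omega$, this equals $\mu_a(f)$. The same argument applies to $a'$.
\end{proof}

\begin{corollary}\label{extension}
Let $D=\alpha(\M;a)$, and put
$$\widetilde D=\{f\in\K:\mu_a(f)=\mu_a(b)\text{ for some }b\in D\}.$$
A section lies in $\widetilde D$ if and only if it lies in $D$, and every automorphism that preserves $D$ preserves $\widetilde D$.
\end{corollary}
\begin{proof}
The first claim holds because $\mu_a(b)$ decides whether $b\in D$. Suppose $\sigma D=D$, and put $a'=\sigma a$. Then $D=\alpha(\M;a')$, and $\sigma\widetilde D$ is the set defined as above with $a'$ in place of $a$. Given $f$, take $b$ as in Lemma \ref{approx}. Each of $f\in\widetilde D$ and $f\in\sigma\widetilde D$ is then equivalent to $b\in D$.
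\end{proof}

\section{Colours}

This section uses no model theory. Let $\Omega$ be a set, let $(F_p)_{p\in\Omega}$ be pairwise disjoint non-empty sets, and let $F$ be their union. Let $\K\subseteq\prod_pF_p$ be non-empty and closed under changing finitely many values, and fix $\Delta\subseteq\K$. We identify $f\in\K$ with its image in $F$. We write $f\sim f'$ if both or neither of $f,f'$ lie in $\Delta$. For $s\in F_p$, we write $f[s]$ for the result of changing the value of $f$ at $p$ to $s$.

\begin{definition}\label{cells}
A `cell system' is a partition of $F$ into finitely many non-empty `cells' with the following properties.
\begin{enumerate}
\item[(a)] The projections of the cells to $\Omega$, called `regions', are pairwise equal or disjoint. Each region is infinite or a single point.
\item[(b)] For some $N\geqslant2$, whether $f\in\Delta$ depends only on the numbers $|f\cap C|_N$, where $C$ ranges over the cells.
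\end{enumerate}
\end{definition}

Assume that a cell system exists, and fix one. We will coarsen it to a partition that depends only on $\Delta$.

For $s,s'\in F_p$, write $s\approx s'$ if $f[s]\sim f[s']$ for all $f\in\K$. Let $\cls s$ be the class of $s$, and let $Q_p$ be the set of classes in $F_p$. Elements of $F_p$ in the same cell are equivalent, so $Q_p$ is finite. Changing finitely many values of $f$ within their classes does not affect membership in $\Delta$.

Let $p\neq q$, and let $g:Q_p\to Q_q$ be a bijection. A `$g$-exchange' replaces $f$ by any $f'$ that agrees with $f$ outside $\{p,q\}$ and satisfies
$$\cls{f'(q)}=g\cls{f(p)},\qquad\cls{f'(p)}=g^{-1}\cls{f(q)}.$$
We call $g$ a `link' from $p$ to $q$ if $g$-exchanges never affect membership in $\Delta$.

\begin{lemma}\label{links}
(a) The inverse of a link is a link. If $p,q,r$ are distinct, $g$ is a link from $p$ to $q$, and $h$ is a link from $q$ to $r$, then $hg$ is a link.

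(b) If $p\neq q$ lie in the same region, there is a link from $p$ to $q$ that sends $\cls s$ to $\cls t$ whenever $s\in F_p$ and $t\in F_q$ lie in the same cell.
\end{lemma}
\begin{proof}
(a) The first claim is immediate. For the second, perform a $g$-exchange, an $h$-exchange and another $g$-exchange. The classes at $p,q,r$ change as follows:
$$(\xi,\eta,\zeta)\mapsto(g^{-1}\eta,g\xi,\zeta)\mapsto(g^{-1}\eta,h^{-1}\zeta,hg\xi)\mapsto((hg)^{-1}\zeta,\eta,hg\xi).$$
Up to changes within classes, this is an $hg$-exchange.

(b) Let $s,s'\in F_p$ and $t,t'\in F_q$, with $s,t$ in one cell and $s',t'$ in one cell. Suppose $s\approx s'$. Given $f$, choose $t^*\in F_q$ in the cell of $f(p)$. Then
$$f[t]\sim f[s][t^*]\sim f[s'][t^*]\sim f[t'],$$
because the two outer steps preserve all cell counts. So $t\approx t'$. By symmetry, the rule in the statement defines a bijection $g$. Up to changes within classes, a $g$-exchange swaps the cells used at $p$ and $q$, so $g$ is a link.
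\end{proof}

Being equal or linked is thus an equivalence relation on $\Omega$. We call its classes `blocks'. Each block is a union of regions, so there are finitely many blocks. The next lemma is the step that depends on counts being truncated.

\begin{lemma}\label{unique}
Between two distinct points of an infinite block there is exactly one link.
\end{lemma}
\begin{proof}
Let $g,g'$ be links from $p$ to $q$, and put $\kappa=g^{-1}g'$, a permutation of $Q_p$. For each point $r\neq p,q$ of the block, choose a link $h_r$ from $q$ to $r$. By Lemma \ref{links}, $h_rg'$ and $h_rg$ are links from $p$ to $r$. An $h_rg'$-exchange followed by an $h_rg$-exchange applies $\kappa$ to the class at $p$, and applies a fixed permutation $\lambda_r$ of $Q_r$ to the class at $r$. Call this operation an `$r$-move'. It preserves membership in $\Delta$.

Let $s,s'\in F_p$ satisfy $\cls{s'}=\kappa\cls s$, and let $f\in\K$. For each $r$ as above, pick $s_r$ in the class $\lambda_r\cls{f(r)}$. By the pigeonhole principle there are cells $C,C'$ and distinct points $r_1,r_2,\dots$ with $f(r_j)\in C$ and $s_{r_j}\in C'$ for all $j$. Put $f_n=f[s_{r_1}]\cdots[s_{r_n}]$, and fix a multiple $n\geqslant N$ of the order of $\kappa$. We claim that
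$$f[s]\sim f_{n+1}[s']\sim f_n[s']\sim f[s'].$$
The first step consists of the moves at $r_1,\dots,r_{n+1}$, and uses $\kappa^{n+1}=\kappa$. The last consists of the moves at $r_1,\dots,r_n$, and uses $\kappa^n=1$. In the middle step, both functions meet $C$ infinitely often, both meet $C'$ at least $N$ times, and they meet every other cell equally often. This proves the claim.

Since $f$ was arbitrary, $s\approx s'$. Hence $\kappa$ is the identity.
\end{proof}

We can now define the `colours', which form a finite partition of $F$. Over a point $p$ of a finite block, each class in $Q_p$ is a colour by itself. Over an infinite block, a colour is the union of one class with all of its images under links. By Lemmas \ref{links} and \ref{unique}, such a colour contains exactly one class over each point of the block.

\begin{theorem}\label{colours}
The colours depend only on $(F_p)_{p\in\Omega}$, $\K$ and $\Delta$. Each colour is a union of cells. For some $N'$, whether $f\in\Delta$ depends only on the numbers $|f\cap\Gamma|_{N'}$, where $\Gamma$ ranges over the colours.
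\end{theorem}
\begin{proof}
The definitions of classes, links and blocks do not mention the cell system, which gives the first statement. A cell over a single point lies in one class. A cell over an infinite region lies in one colour by Lemma \ref{links}(b). This gives the second statement.

For the third, we first make an observation.
\begin{itemize}
\item[$(*)$] If $f,f^*\in\K$ agree outside a finite set $S$, and take each colour equally often on $S$, then $f\sim f^*$.
\end{itemize}
Indeed, on finite blocks the two functions have the same classes. In an infinite block, an exchange along a link swaps the colours at two points, and finitely many such swaps make the colours of $f$ agree with those of $f^*$. It then remains to change finitely many values within their classes.

Let $c$ be the number of cells, and put $N'=cN$. Suppose that $|f\cap\Gamma|_{N'}=|f'\cap\Gamma|_{N'}$ for all colours $\Gamma$. Call $\Gamma$ `frequent' if this number is $N'$, and `rare' otherwise. Colours over finite blocks are rare, and every infinite block has a frequent colour. Choose a partial function $t$, with finite domain $S_0$ and with $t(p)\in F_p$, such that:
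\begin{enumerate}
\item $t$ agrees with $f$ on the finite blocks;
\item at each one-point region inside an infinite block, $t$ takes a value of frequent colour;
\item $t$ meets each cell of frequent colour over an infinite region exactly $N$ times;
\item $t$ takes each rare colour of an infinite block exactly as often as $f$ does.
\end{enumerate}
The last two requirements can be met using fresh points of infinite regions. Note that $t$ takes each frequent colour at most $cN=N'$ times.

Choose a finite $S\supseteq S_0$ containing every point at which $f$ has a rare colour, and at least $N'$ points at which $f$ has any given frequent colour. Over each block, the multiset of colours taken by $t$ is contained in the multiset taken by $f$ on $S$, and the difference consists of frequent colours. Distribute this difference over the points of $S\setminus S_0$ in the block. We obtain $f^*\in\K$ that extends $t$, has only frequent colours outside $S_0$, and satisfies $f^*\sim f$ by $(*)$. The same construction, with the same $t$, gives $f'^*\sim f'$.

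If a cell $C$ has rare colour or lies over a single point, then both $f^*$ and $f'^*$ meet it exactly in $t\cap C$. Both meet every other cell at least $N$ times. So $f^*\sim f'^*$ by Definition \ref{cells}(b), and hence $f\sim f'$.
\end{proof}

\section{Imaginaries}

A structure `weakly eliminates imaginaries' to a family of sorts if the following holds in a monster model. For every definable set $D$ there is a finite set $\mathcal C$ of elements of those sorts such that $D$ is definable over $\mathcal C$, and every automorphism preserving $D$ permutes $\mathcal C$. Equivalently, every imaginary is definable over a tuple from those sorts that is algebraic over it. Adding sorts for finite sets of tuples then gives full elimination.

Fact \ref{FV} holds for arbitrary expansions of $B$, but our theorem does not. It already fails for one of the counting predicates studied by Derakhshan and Macintyre \cite{DM}.

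\begin{proposition}\label{parity}
Expand the Boolean algebra $B=\mathcal P(\omega)$ by a predicate for the finite sets of even size. The result does not weakly eliminate imaginaries to the sorts $B/J$, where $J$ ranges over its $\varnothing$-definable ideals.
\end{proposition}
\begin{proof}
Such an ideal is invariant under permutations of $\omega$, so it is $\{\varnothing\}$, $B$, or the ideal $\mathrm{Fin}$ of finite sets. Let $u$ be infinite and coinfinite. Let $e$ be its class under the equivalence relation `the symmetric difference is finite and even'.

Finitely supported permutations fix $e$, so the only elements of $B$ algebraic over $e$ are $\varnothing$ and $\omega$. Permutations preserving $u$ also fix $e$, so the only elements of $B/\mathrm{Fin}$ that can be algebraic over $e$ are the classes of $\varnothing$, $u$, $\omega\setminus u$ and $\omega$. A permutation taking $u$ to $u\cup\{n\}$, where $n\notin u$, fixes all these elements and moves $e$.
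\end{proof}

We return to a Boolean product $\M$ with distinguished ideals.

\begin{theorem}\label{main}
Let $\ZZ$ be an adequate family, for instance the family of all visible closed sets. Then $\M$ weakly eliminates imaginaries to the pointwise sorts over members of $\ZZ$. Moreover, if $D$ is definable over $a$, each member of $\mathcal C$ can be taken to be the class of a tuple $(a,u)$ with $u$ from $B$.
\end{theorem}
\begin{proof}
Write $D=\alpha(\M;a)$, and use the notation of Section \ref{pert}. We apply Section 3 to $\Delta=\widetilde D$.

First we construct a cell system. Partition each marked set $Y$ according to the clopen sets $\tv{\exists x\,\phi_r(x;a)}$, and then split the finite parts into single points. Each resulting piece $R$ has the form $Y\cap u_R$ with $u_R\in B$. Take as cells the non-empty sets of the form
$$C_{R,r}=\bigcup_{p\in R}\{s\in F_p:M_p\models\phi_r(s;a(p))\}.$$
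Each of them projects onto its piece $R$. The weight is constant on $R$, so the numbers $|f\cap C_{R,r}|_N$ determine $\mu_a(f)$, and hence determine whether $f\in\widetilde D$. Thus Theorem \ref{colours} applies.

Next we code the colours. Let $z=(z_1,\dots,z_m)$ be variables of sort $\mathbf 2$, and put
$$\psi(x;y,z)\equiv\bigvee_{r}\bigl(z_r=1\wedge\phi_r(x;y)\bigr),\qquad E(y,z;y',z')\equiv\forall x\,\bigl(\psi(x;y,z)\leftrightarrow\psi(x;y',z')\bigr).$$
For a marked set $Y$ and a section $d$ in the variables $(y,z)$, let
$$G_Y(d)=\bigcup_{p\in Y}\{s\in F_p:M_p\models\psi(s;d(p))\}.$$
We have $G_Y(d)=G_Y(d')$ if and only if $Y\subseteq\tv{E(d,d')}$. As truth values are closed, this is equivalent to $E^{\cl Y}(d,d')$. So the sets $G_Y(d)$ correspond bijectively to the elements of a pointwise sort over $\cl Y\in\ZZ$. Since $Y$ is invariant, the correspondence commutes with automorphisms.

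Let $\Gamma$ be a colour. For each $r$, let $u_r$ be the union of the sets $u_R$ over those regions $R\subseteq Y$ with $C_{R,r}\subseteq\Gamma$, and put $u=(u_1,\dots,u_m)$. Since $\Gamma$ is a union of cells, the part of $\Gamma$ lying over $Y$ is $G_Y(a,u)$. Let $c_{\Gamma,Y}$ be the $E^{\cl Y}$-class of $(a,u)$, and let $\mathcal C$ be the finite set of all the $c_{\Gamma,Y}$.

Suppose an automorphism $\sigma$ preserves $D$. It preserves $\widetilde D$ by Corollary \ref{extension}, so it permutes the colours by Theorem \ref{colours}. Hence $\sigma c_{\Gamma,Y}=c_{\sigma\Gamma,Y}$, and $\sigma$ permutes $\mathcal C$.

Conversely, suppose $\sigma$ fixes $\mathcal C$ pointwise. Then it preserves each colour, so $|\sigma f\cap\Gamma|=|f\cap\Gamma|$ for all $f\in\K$ and all $\Gamma$. By Theorem \ref{colours} it preserves $\widetilde D$, and therefore it preserves $D$. As $\M$ is a monster model, $D$ is definable over $\mathcal C$.
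\end{proof}

The last clause of the theorem lets us pass to definable substructures. The next corollary applies to the restricted products $\{b:\tv{\neg\theta(b)}\in J\}$, where $J$ is distinguished. These include the weak direct products. Intersecting finitely many such sets gives the filtered Boolean powers.

\begin{corollary}
Let $K$ be a $\varnothing$-definable set of sections. Let $\M_K$ be the structure with sorts $K$ and $B$, equipped with the Boolean operations, the truth values and the distinguished ideals. Then $\M_K$ weakly eliminates imaginaries to the quotients of the sets $K^j\times B^l$ by the relations $E^Z$, for $Z\in\ZZ$.
\end{corollary}
\begin{proof}
A set $D$ definable in $\M_K$ is definable in $\M$ over the same parameters. So Theorem \ref{main} provides a set $\mathcal C$ in the stated sorts. By Fact \ref{FV}, every relation on $K$ and $B$ that is $\varnothing$-definable in $\M$ is $\varnothing$-definable in $\M_K$. Hence it remains true in $\M_K$ that $D$ is definable over $\mathcal C$, and that $\mathcal C$ is algebraic over the code of $D$. Since $\M_K$ is saturated, this suffices.
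\end{proof}

We now make the sorts explicit when no ideals are distinguished. Define closed sets by
$$X_0=X,\qquad A_n=\cl(\iso X_n),\qquad P_n=\cl(X_n\setminus A_n),\qquad X_{n+1}=A_n\cap P_n.$$
The ideal $J_{X_n}$ is the $n$-th Ershov--Tarski ideal. The ideals $J_{A_n}$ and $J_{P_n}$ consist of the elements whose images in $B/J_{X_n}$ are atomless and atomic, respectively, and $J_{X_{n+1}}$ is their sum. So all of these sets are visible.

\begin{corollary}\label{reduced}
A Boolean product without distinguished ideals weakly eliminates imaginaries to the pointwise sorts over the sets $A_n$ and $P_n$, for $n\in\omega$.

In particular, this holds for every reduced product $\prod_{i\in I}M_i/\mathcal F$. There the sorts are the reduced products $\prod_{i\in I}(M_i/E)/\mathcal G$, where $\mathcal G\supseteq\mathcal F$ is the filter on $I$ corresponding to one of the ideals $J_{A_n}$, $J_{P_n}$ of $\mathcal P(I)/\mathcal F$.
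\end{corollary}
\begin{proof}
We check that the family of all the sets $X_n,A_n,P_n$ is adequate. The set $\iso X_m$ is dense in $A_m$ and disjoint from $P_m$. The set $X_m\setminus A_m$ is dense in $P_m$ and disjoint from $A_m$. So every point of $X_{m+1}$ is a limit point of both $A_m$ and $P_m$. Also $\iso A_m=\iso X_m$, and $P_m$ has no isolated points.

Consider the list of all $X_m,A_m,P_m$ with $m\leqslant n$. By the above, its marked sets of the first kind are the non-empty sets $\iso X_m$. The points of a given support form one of the sets $A_m\setminus P_m$, $X_m\setminus A_m$ or $X_{n+1}$. The first of these lies in the closure of $\iso X_m$, and the other two contain no marked set of the first kind. So the marked sets of the second kind are the non-empty sets among the $X_m\setminus A_m$ and $X_{n+1}$. The closures of all the marked sets belong to the family, as required.

Now apply Theorem \ref{main}. Since $X_n=A_n\cup P_n$, an $E^{X_n}$-class is interdefinable with the pair consisting of its $E^{A_n}$-class and its $E^{P_n}$-class. So the sorts over $X_n$ can be omitted.
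\end{proof}

\begin{remark}
If $B$ is atomic or atomless, the only non-empty set in Corollary \ref{reduced} is $X$. If $B$ is atomic with one distinguished ideal $J_Z$, and $B/J_Z$ is atomless, then the list $X,Z$ has marked sets $\iso X$ and $Z$, so $\{X,Z\}$ is adequate. These are the three cases of \cite{DH}, and we recover the sorts found there.
\end{remark}

In a Boolean product of fields, $B$ is the algebra of idempotents, and the truth values of equations are definable from the ring operations. The same then holds for all formulas, because $\tv{\exists y\,\phi(a,y)}$ is the largest of the sets $\tv{\phi(a,b)}$. So Corollary \ref{reduced} applies to every reduced product of fields as a pure ring. When the fields eliminate imaginaries, the sorts simplify further.

\begin{corollary}
Let $R$ be a non-zero commutative von Neumann regular ring in which every non-constant monic polynomial has a root. Then $R$ weakly eliminates imaginaries to the quotient rings $R/J_{A_n}R$ and $R/J_{P_n}R$, for $n\in\omega$.
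\end{corollary}
\begin{proof}
The ring $R$ is a Boolean product of its residue fields, which are algebraically closed. Here condition (i) follows from quantifier elimination for algebraically closed fields. By elimination of imaginaries for these fields \cite{Po}, and compactness over the characteristic, each $E$ is the kernel of a definable function $h$. Applying $h$ pointwise embeds the quotient by $E^Z$ definably into a power of $R/J_ZR$.
\end{proof}

\appendix

\section{Proof of quantifier elimination}

Quantifier elimination for Boolean algebras with distinguished ideals is due to Touraille \cite{To}, extending the work of Tarski and Ershov on pure Boolean algebras. We prove the form that we need. The argument by types of points is in the style of Flum and Ziegler \cite{FZ}.

\begin{lemma}\label{split}
Fix a list $Z_1,\dots,Z_k$ of visible closed sets and $N\geqslant1$. Suppose that $u,u'\in B$ satisfy $|u\cap Y|_{2N}=|u'\cap Y|_{2N}$ for every marked set $Y$. Then for every clopen partition $u=v_0\sqcup v_1$ there is a clopen partition $u'=v'_0\sqcup v'_1$ with $|v_\varepsilon\cap Z_i|_N=|v'_\varepsilon\cap Z_i|_N$ for all $\varepsilon$ and $i$.
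\end{lemma}
\begin{proof}
By hypothesis we can choose disjoint finite sets $S_0,S_1\subseteq u'\cap\Omega$ with $|S_\varepsilon\cap Y|=|v_\varepsilon\cap Y|_N$ for every marked set $Y$. Put $S=S_0\cup S_1$. By \eqref{sum},
\begin{equation}\label{match}
\min\Bigl(N,\sum_{p\in S_\varepsilon}w_i(p)\Bigr)=|v_\varepsilon\cap Z_i|_N.
\end{equation}

We assign a side $\varepsilon\in\{0,1\}$ to each point of $u'$. Points of $S_\varepsilon$ get side $\varepsilon$. Let $p\in u'\setminus S$. By Lemma \ref{marked} there is a marked set $Y$, with the same support as $p$, such that $u'\cap Y\nsubseteq S$. If both $|v_\varepsilon\cap Y|$ were less than $N$, we would have $|u'\cap Y|=|u\cap Y|=|S\cap Y|$, which is impossible. So we can give $p$ a side $\varepsilon$ with $|v_\varepsilon\cap Y|\geqslant N$. Then $|v_\varepsilon\cap Z_i|\geqslant N$ whenever $p\in Z_i$.

For each $p\in u'$, choose a small neighbourhood $U_p\subseteq u'$ containing no point of $S\setminus\{p\}$. Take a finite subcover and shrink its members to a clopen partition of $u'$. Let $v'_\varepsilon$ be the union of the pieces that come from points of side $\varepsilon$. A point $p\in S$ is covered only by $U_p$, so $S_\varepsilon\subseteq v'_\varepsilon$. Hence $|v'_\varepsilon\cap Z_i|\geqslant|v_\varepsilon\cap Z_i|_N$, by \eqref{sum} and \eqref{match}.

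Finally, suppose $|v_\varepsilon\cap Z_i|<N$. Then no point of side $\varepsilon$ outside $S_\varepsilon$ lies in $Z_i$, so the neighbourhoods of such points miss $Z_i$. It follows that $|v'_\varepsilon\cap Z_i|\leqslant\sum_{p\in S_\varepsilon}w_i(p)$, and this sum equals $|v_\varepsilon\cap Z_i|$ by \eqref{match}.
\end{proof}

\begin{theorem}\label{QE}
For every formula $\alpha(x)$ there are a partition $\phi_1,\dots,\phi_m$, sets $Z_1,\dots,Z_k\in\ZZ$ and an integer $N\geqslant2$ such that the truth of $\alpha(b)$ depends only on the numbers $|\tv{\phi_r(b)}\cap Z_i|_N$.
\end{theorem}
\begin{proof}
By a `piece' of a tuple $(u_1,\dots,u_n)$ from $B$ we mean one of the $2^n$ intersections obtained by choosing $u_j$ or its complement for each $j$. By Fact \ref{FV}, it is enough to prove the following. For each formula $\beta(u_1,\dots,u_n)$ of $B$ with its distinguished ideals, there are $N$ and finitely many $Z_i\in\ZZ$ such that the truth of $\beta$ depends only on the numbers $|t\cap Z_i|_N$, where $t$ ranges over the pieces.

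We use induction on $\beta$. The atomic case holds because $\ZZ$ contains $X$ and the closed sets of the distinguished ideals. Boolean combinations are immediate. Suppose the claim holds for $\beta(u_1,\dots,u_n,v)$, with data $Z_i$ and $N$. By adequacy, we may enlarge the list so that its marked sets $Y$ have their closures in $\ZZ$. Applying Lemma \ref{split} to each piece $t$ of $(u_1,\dots,u_n)$, we see that the truth of $\exists v\,\beta$ depends only on the numbers $|t\cap Y|_{2N}=|t\cap\cl Y|_{2N}$.
\end{proof}

\section{The sorts cannot be omitted}

Here $\M$ is just a pure Boolean algebra $B$, the case studied in \cite{W1,W2}. The pointwise sorts over $Z$ then embed definably into powers of $B/J_Z$. We say that $A_n$ and $P_n$ have `level' $n$.

\begin{proposition}
Let $Z$ be $A_n$ or $P_n$, and suppose that $Z$ has at least two points. Then $B$ does not weakly eliminate imaginaries to the sorts $B/J_{Z'}$, where $Z'$ ranges over the remaining sets $A_m$, $P_m$.
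\end{proposition}
\begin{proof}
Put $A_m^\circ=\iso X_m$ and $P_m^\circ=X_m\setminus A_m$. Let $W$ be $A_m$ or $P_m$, and let $U,V$ be disjoint neighbourhoods of two points of $W^\circ$, both small for the list of all $X_j,A_j,P_j$ with $j\leqslant m$. They miss the other set of level $m$, and hence miss all sets of higher level. The weight is constant on $W^\circ$, so $U$ and $V$ meet every $X_j$, $A_j$ and $P_j$ in the same number of points. The same is then true of their complements. By the proof of Theorem \ref{QE}, some automorphism $\sigma$ takes $U$ to $V$. Let $\tau_{U,V}$ be the automorphism that acts as $\sigma$ below $U$, as $\sigma^{-1}$ below $V$, and trivially elsewhere. It acts trivially on $B/J_{Z'}$ for every $Z'\neq W$ of level at least $m$.

Take such $U,V$ for $W=Z$, and let $e$ be the class of $U$ in $B/J_Z$. Then $\tau_{U,V}$ moves $e$ and fixes all the other sorts of level at least $n$. So it suffices to prove that if $W$ has level $m<n$, and $v/J_W$ is algebraic over $e$, then $v/J_W$ is $0$ or $1$.

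Suppose not. Then the dense subset $W^\circ$ of $W$ meets both $v$ and its complement. It is infinite, since the points of $Z$ are limit points of $W$. Replacing $v$ by its complement if necessary, we may assume that $W^\circ\cap v$ is infinite. Choose a small neighbourhood $V'$, disjoint from $v$, of a point of $W^\circ$. For any $l$, choose pairwise disjoint small neighbourhoods $U_1,\dots,U_l\subseteq v$ of points of $W^\circ$. The automorphisms $\tau_{U_j,V'}$ fix $e$. They send $v$ to the sets $(v\setminus U_j)\cup V'$, which are distinct modulo $J_W$. So $v/J_W$ has infinitely many conjugates over $e$, a contradiction.
\end{proof}

In particular, if no $X_n$ is empty, then no finite part of the list in Corollary \ref{reduced} suffices. By \cite{Er}, this already happens for $\mathcal P(\omega)/\mathcal F$ with a suitable filter $\mathcal F$.

\end{document}
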